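\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Po}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Szeg\H{o} asymptotics for Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the strong asymptotics of type I and type II multiple orthogonal polynomials for Nikishin systems of any order whose
generating measures satisfy a condition of Szeg\H{o} type. If no interval lies between its two neighbors, in particular for order two,
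the formulas for the type II polynomial and the type I linear form are uniform over all multi-indices.
In the other configurations the supports of the equilibrium measures can split. There we cover all directions outside a null set,
and we show by an example that the formulas can fail on that set.
\end{abstract}

\section{Introduction}\label{sec1}

Multiple orthogonal polynomials arise in Hermite-Pad\'e approximation to a vector of Cauchy transforms \cite[Chap.~4]{NS}.
Take measures $(\mu_1,\ldots,\mu_r)$ on the real line and a multi-index $\vec n\in\mathbb Z_+^r$ of size $|\vec n|=n_1+\cdots+n_r$.
The type I polynomials $A_{\vec n,j}$, with $\deg A_{\vec n,j}\le n_j-1$, satisfy
\begin{equation}\label{typeI}
 \sum_{j=1}^r\int x^iA_{\vec n,j}(x)\,d\mu_j(x)=\begin{cases}0,&0\le i\le|\vec n|-2,\\ 1,&i=|\vec n|-1,\end{cases}
\end{equation}
and the type II polynomial $P_{\vec n}$ is monic of degree $|\vec n|$ and satisfies
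\[ \int x^iP_{\vec n}(x)\,d\mu_j(x)=0,\qquad 0\le i\le n_j-1,\quad 1\le j\le r. \]
Write $\widehat s(z)=\int (z-x)^{-1}\,ds(x)$. Let $\Delta_1,\ldots,\Delta_r$ be compact intervals with
$\Delta_k\cap\Delta_{k+1}=\emptyset$, and let $\sigma_k$ be a finite positive measure on $\Delta_k$ with infinite support. Put
\[ s_{j,j}=\sigma_j,\qquad ds_{k,j}=\widehat s_{k+1,j}\,d\sigma_k\quad(k<j),\qquad \widehat s_{k+1,k}=1 . \]
The measures $\mu_j=s_{1,j}$ form a Nikishin system of order $r$ \cite{Nik}. Fidalgo Prieto and L\'opez Lagomasino \cite{FL} proved that these
systems are perfect, so the polynomials above exist and are unique. We describe the type I polynomials through the forms
\begin{equation}\label{forms}
 \A_{\vec n,k}=\sum_{j=k}^rA_{\vec n,j}\,\widehat s_{k+1,j},\qquad 1\le k\le r .
\end{equation}
This is a triangular system for the $A_{\vec n,j}$ whose coefficients do not depend on $\vec n$. We call $\A_{\vec n,1}$ the linear form.

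For logarithmic and ratio asymptotics we refer to \cite{GRS,ALR,FL}. Strong asymptotics were first obtained by Aptekarev \cite{Apt}, for
type II polynomials, diagonal multi-indices and absolutely continuous Szeg\H{o} measures; see \cite{AL} for a Riemann-Hilbert approach.
L\'opez Lagomasino and Van Assche \cite{LVA} treated both types away from the diagonal. They take $r=2$, Jacobi weights with an analytic factor,
and $n_2/|\vec n|$ equal to a fixed rational number. Off the diagonal the equilibrium measure may fill only a part of $\Delta_2$, and the
critical direction where this starts to happen is excluded in \cite{LVA}. Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL} extended
\cite{Apt} to general Szeg\H{o} measures and multi-level Hermite-Pad\'e polynomials, along rational rays on which all equilibrium measures fill their intervals.
More is known for Angelesco systems. Aptekarev, Denisov and Yattselev \cite{ADY} handle uniformly Szeg\H{o} measures in all non-marginal
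directions (those in which every $n_j/|\vec n|$ has a positive limit), and Yattselev \cite{Yatt} has uniform results for two analytic weights.

In this paper we extend the asymptotic formulas of \cite{LVA} as follows. The precise statements are in Section \ref{sec9} for type I and in Section \ref{sec10} for type II.
\begin{enumerate}
\item The order $r$ is arbitrary, the measures may have singular parts, and their densities $\sigma_k'$ only have to satisfy condition (S) of Section \ref{sec3}.
On a rational ray this is Szeg\H{o}'s condition on the supports of the equilibrium measures. It holds for every sequence of multi-indices if
$\log\sigma_k'\in L^p(\Delta_k)$ for some $p>2$.
\item Suppose no $\Delta_k$ lies between $\Delta_{k-1}$ and $\Delta_{k+1}$, which is no restriction when $r=2$. Then the asymptotics of $P_{\vec n}$ and
$\A_{\vec n,1}$ are uniform over all multi-indices as $|\vec n|\to\infty$, so irrational, critical and marginal directions are included.
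The other forms are obtained in all non-marginal directions and, under a regular variation condition at the endpoints, whenever $\min_j n_j\to\infty$.
\item In the remaining configurations a support can consist of two intervals, and the asymptotics are of Widom's type. We cover all non-marginal directions
outside a closed null set. For ordered multi-indices we also cover every rational ray, if the endpoints carry no mass. Section \ref{sec11} shows that some exception is unavoidable.
\end{enumerate}
In exchange for this generality, the error is $o(1)$ instead of the $\O(1/n)$ of \cite{LVA}, and on the intervals the convergence is in the mean.

The overall scheme, a fixed point argument for a chain of orthogonal polynomials with varying weights, is Aptekarev's \cite{Apt} and was also used in \cite{GL,ADY}.
On one interval, Szeg\H{o} asymptotics for varying weights go back to Totik \cite{Totik}, who also builds weighted polynomials by discretizing potentials. They were
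extended to moving supports in \cite{ADY} and to collapsing supports by Denisov and Yattselev \cite{DY}. Our condition (S) is a version of the uniform Szeg\H{o} condition of
\cite{ADY}. We also need two intervals and closing gaps, and Sections \ref{sec5}--\ref{sec7} contain independent proofs based on Widom's extremal problem \cite{Widom}.

We write $U^\nu(z)=-\int\log|z-t|\,d\nu(t)$, $|\nu|$ for the mass of $\nu$, $v^\pm=\max(\pm v,0)$, and $f_\pm$ for boundary values from above and below.
For a compact set $E\subset\R$, $\co E$ is the convex hull, $\omega_E$ the equilibrium measure, $G_E$ the Green function of $\overline\C\setminus E$, and $\Po_E[v]$ the
solution of the Dirichlet problem in $\overline\C\setminus E$ with data $v$. The letters $c,C$ denote positive constants that do not depend on $\vec n$.

\section{Reduction to ordinary orthogonality}\label{sec2}

We call $\vec n$ ordered if $n_1\ge\cdots\ge n_r$. Zero components at the end can be removed by lowering $r$, so we assume $n_r\ge1$. Put $N_k=n_k+\cdots+n_r$.
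To treat both types together, let
\[ \iota=1,\quad k^*=k+1\quad\text{for type I},\qquad\qquad \iota=0,\quad k^*=k-1\quad\text{for type II}. \]
Set $Q_0=Q_{r+1}=H_0=H_{r+1}=1$. We look for $Q_k,H_k$ $(1\le k\le r)$ such that $Q_k$ is the monic orthogonal polynomial of degree $N_k-\iota$ for $\tau_k$, where
\begin{equation}\label{chain}
 d\tau_k=\frac{|H_{k^*}|\,d\sigma_k}{|Q_{k-1}Q_{k+1}|},\qquad \kappa_k=\int Q_k^2\,d\tau_k,\qquad
 H_k(z)=\frac1{\kappa_k}\int\frac{Q_k^2(x)\,d\tau_k(x)}{z-x}.
\end{equation}
We refer to the index $k$ as a level. Let $\varsigma_k$ be the sign of $H_{k^*}/(Q_{k-1}Q_{k+1})$ on $\Delta_k$, which depends only on the degrees and on the position of the intervals.
Put $c_k=\prod_{j\le k}\varsigma_j/\kappa_j$ and $c_0=1$. Relations of this kind are standard \cite{GRS,Apt}, and we need the following direction.

\begin{lemma}\label{lem:chain}
For any solution of \eqref{chain} one has $\A_{\vec n,k}=c_kQ_kH_{k+1}/Q_{k+1}$ in the type I case and $P_{\vec n}=Q_1$ in the type II case.
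\end{lemma}

\begin{proof}
By orthogonality,
\begin{equation}\label{second}
 \varsigma_k\kappa_k\frac{H_k(z)}{Q_k(z)}=\int\frac{Q_k(x)H_{k^*}(x)}{Q_{k-1}(x)Q_{k+1}(x)}\,\frac{d\sigma_k(x)}{z-x}.
\end{equation}
For type I put $L_k=c_kQ_kH_{k+1}/Q_{k+1}$. Multiplying \eqref{second} by $c_kQ_{k-1}(z)$ shows that $L_{k-1}$ differs from the Cauchy transform of $L_k\sigma_k$ by a polynomial.
Since $L_r$ is a polynomial, downward induction gives polynomials $A_j$ with $L_k=\sum_{j\ge k}A_j\widehat s_{k+1,j}$. Here $\deg A_k\le n_k-1$, because $L_k=\O(z^{n_k-1})$ and $\vec n$ is ordered.
Finally $L_1\sigma_1=Q_1\tau_1/\kappa_1$, which gives \eqref{typeI}.

For type II put $\Psi_k=Q_{k+1}H_k/(c_kQ_k)$, so that $\Psi_0=Q_1$. As $\deg Q_{k+1}\le\deg Q_k$, \eqref{second} shows that $\Psi_k$ is the Cauchy transform of $\Psi_{k-1}\sigma_k$.
Since $\Psi_k=\O(z^{-n_k-1})$, we have $\int x^i\Psi_{k-1}\,d\sigma_k=0$ for $i<n_k$. For $k<j$ and $i<n_j\le n_k$, Fubini's theorem then gives
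$\int x^i\Psi_{k-1}\,ds_{k,j}=-\int x^i\Psi_k\,ds_{k+1,j}$. Hence $\int x^iQ_1\,d\mu_j=\pm\int x^i\Psi_{j-1}\,d\sigma_j=0$.
\end{proof}

Now let $\vec n$ be arbitrary, and let $\lambda$ be the permutation with $n_{\lambda(1)}\ge\cdots\ge n_{\lambda(r)}$ that keeps equal components in their order.
By \cite[Theorem 1.3]{FL} and the construction in its proof, there are measures $\tilde\sigma_2,\ldots,\tilde\sigma_r$ on $\Delta_2,\ldots,\Delta_r$, depending on $\vec n$ only through $\lambda$, such that
\begin{equation}\label{reorder}
 \Bigl\{\sum_jp_j\widehat s_{2,j}:\deg p_j<n_j\Bigr\}=\widehat s_{2,\lambda(1)}\Bigl\{\sum_jp_j\widehat{\tilde s}_{2,j}:\deg p_j<n_{\lambda(j)}\Bigr\},
\end{equation}
and both spaces have dimension $|\vec n|$ \cite[Theorem 1.1]{FL}. Put $\tilde\sigma_1=|\widehat s_{2,\lambda(1)}|\sigma_1$. The new system, with the ordered multi-index,
has the same type II polynomial, and the same linear form up to the factor $\pm\widehat s_{2,\lambda(1)}$. The next lemma shows that Szeg\H{o} conditions are inherited.

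\begin{lemma}\label{lem:inherit}
If every $\sigma_k'$ is positive on a set of positive measure, then $\log^-\tilde\sigma_k'\le\log^-\sigma_k'+\psi_k$, where $\psi_k\in L^p(\Delta_k)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Let $T_i$ be the row vector $(\widehat s_{i+1,j})_{j=1}^r$, with entries $0$ for $j<i$, and define $\tilde T_i$ likewise. Apply \eqref{reorder} to $\vec n+(1,\ldots,1)$.
This gives a real polynomial matrix $M$ with $\det M\not\equiv0$ and $T_1M=\widehat s_{2,\lambda(1)}\tilde T_1$. Put
\[ Y_i=T_iM,\qquad \Omega_k=Y_1\wedge\cdots\wedge Y_k\not\equiv0,\qquad \tilde\Omega_k=\tilde T_1\wedge\cdots\wedge\tilde T_k . \]
The row $Y_i$ is analytic off $\Delta_{i+1}$, while $Y_i-\widehat\sigma_{i+1}Y_{i+1}$ is analytic near $\Delta_{i+1}$. By row operations $\Omega_k$ is therefore analytic off $\Delta_{k+1}$, and so is $\tilde\Omega_k$.
The first coordinate of $\tilde\Omega_k$ is $1$. Let $d_k$ be the first coordinate of $\Omega_k$, and $d_0=1$.

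We show that $\Omega_k=d_k\tilde\Omega_k$, which is clear for $k\le1$. If it holds for $k-1$ and $k$, then $d_{k-1}Y_{k,\pm}$ and $d_{k,\pm}\tilde T_{k,\pm}$ agree a.e.\ on $\Delta_{k+1}$ modulo the subspace
represented by $\tilde\Omega_{k-1}$. Take the exterior product of these two relations and use $Y_{k,-}-Y_{k,+}=2\pi i\sigma_{k+1}'Y_{k+1}$ and its analog for $\tilde T_k$. The result is
\[ d_{k-1}\,\sigma_{k+1}'\,\Omega_{k+1}=|d_{k,+}|^2\,\tilde\sigma_{k+1}'\,\tilde\Omega_{k+1}\qquad\text{a.e. on }\Delta_{k+1}. \]
So $\Omega_{k+1}=d_{k+1}\tilde\Omega_{k+1}$ on a set of positive measure, hence identically, and
$\tilde\sigma_{k+1}'=\sigma_{k+1}'d_{k-1}d_{k+1}/|d_{k,+}|^2$. The functions $d_{k\pm1}\not\equiv0$ are analytic near $\Delta_{k+1}$, and
$|d_{k,+}|\le C(1+|\widehat\sigma_{k+1,+}|)$ belongs to weak $L^1$. The lemma follows.
\end{proof}

From now on multi-indices are ordered, unless we say otherwise.

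\section{The vector equilibrium problem}\label{sec3}

Here $n_1\ge\cdots\ge n_r>0$ may be real. Consider the bilinear form
\[ J(\vec\alpha,\vec\beta)=\sum_{k=1}^r\int\bigl(2U^{\alpha_k}-U^{\alpha_{k-1}}-U^{\alpha_{k+1}}\bigr)\,d\beta_k,\qquad \alpha_0=\alpha_{r+1}=0 . \]
It is positive definite on vectors of signed measures of mass zero. Among positive measures $\nu_k$ on $\Delta_k$ with $|\nu_k|=N_k$, the energy $J(\vec\nu,\vec\nu)$ has a unique minimizer.
With $\rho_k=\nu_{k-1}+\nu_{k+1}$ it is characterized by
\begin{equation}\label{var}
 \phi_k:=2U^{\nu_k}-U^{\rho_k}-\ell_k\ge0\quad\text{on }\Delta_k,\qquad \phi_k=0\quad\text{on }E_{\vec n,k}:=\supp\nu_k,
\end{equation}
for some constants $\ell_k$; see \cite[Chap.~5, \S4]{NS} and \cite{GRS}. We put $g_k(z)=\int\log(z-t)\,d\nu_k(t)$ and $g_{r+1}=0$. All these objects depend on $\vec n$.

Fix a level and drop the index $k$. Let $\Delta=[a,b]$ and $D(z)=(z-a)(z-b)$. The energy is stationary under the deformation $t\mapsto t+\varepsilon D(t)/(z-t)$ of $\nu$, for real $z\notin\Delta$.
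This gives the familiar quadratic identity (compare \cite{DKM})
\begin{equation}\label{W}
 D(2\widehat\nu-\widehat\rho)^2=W,\qquad W(z):=D(z)\widehat\rho(z)^2+4N^2-4\int\frac{(D\widehat\rho)(z)-(D\widehat\rho)(t)}{z-t}\,d\nu(t).
\end{equation}
The function $W\not\equiv0$ is analytic off $\supp\rho$. Consequently $\nu$ is absolutely continuous,
\begin{equation}\label{dens}
 \nu'=\frac1{2\pi}\sqrt{W^+/|D|},\qquad |\phi'|=\sqrt{W^-/|D|}\qquad\text{on }(a,b),
\end{equation}
and $W=D\phi'^2\ge0$ at real points just outside $\Delta$. In particular $\nu'\le C(N+|\rho|)|D|^{-1/2}$, so all potentials are continuous.
If $\nu/N$ and $\rho/N$ converge weakly along a sequence, then $W/N^2$ converges uniformly near $\Delta$, $\phi/N$ converges uniformly on $\Delta$, and the limits satisfy
\eqref{var}--\eqref{dens}. By uniqueness, the minimizer depends continuously on $\vec n$.

\begin{lemma}\label{lem:supp}
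Let $\nu,\rho$ satisfy \eqref{var}--\eqref{dens}, with $U^\rho:\C\to(-\infty,\infty]$ continuous. Let $I$ be the component of $\R\setminus\supp\rho$ that contains $\Delta$.
Then $\{x\in I:\phi(x)>0\}$ is an interval. The support of $\nu$ consists of one or two intervals, each containing an endpoint of $\Delta$, and any other zero of $\phi$ in $\Delta$ is an endpoint of $\Delta$.
If $\rho$ lies on one side of $\Delta$, then the support is one interval and there are no other zeros. If $|\rho|\le2N$, then $\supp\nu=\Delta$.
\end{lemma}

\begin{proof}
The function $\phi$ is subharmonic off $\supp\nu$, superharmonic off $\supp\rho$, zero on $\supp\nu$, and equal to $(|\rho|-2N)\log|z|+\O(1)$ near infinity.
If $|\rho|\le2N$, the maximum principle gives $\phi\le0$ in $\C$. Otherwise the open set $\{\phi>0\}$ contains a neighborhood of infinity and, by the maximum principle, has no bounded component.
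It is thus connected, and it is symmetric in $\R$. Two of its points $x_1<x_2$ in $I$ can therefore be joined in this set by an arc in the upper half plane.
The arc and its mirror image enclose a domain that meets $\R$ in $(x_1,x_2)$. There $\phi$ is superharmonic, hence positive.
So $\{x\in I:\phi>0\}$ is an interval, and it is a half-line if $\rho$ lies on one side of $\Delta$.
Finally, by \eqref{dens}, every nondegenerate subinterval of $\Delta$ on which $\phi=0$ belongs to $\supp\nu$. All assertions follow.
\end{proof}

In particular $E_{\vec n,1}=\Delta_1$. In marginal directions some supports shrink to a point.

\begin{lemma}\label{lem:small}
Let $N=N_k$, $L=N_{k-1}$ and $N/L\to0$. Suppose that $\Delta_{k-1}$ lies to the right of $\Delta_k=[a,b]$; the other case is symmetric. Then eventually $\supp\nu=[b-\epsilon,b]$ with $\epsilon\asymp N/L$, and
\[ \nu'(x)\le\frac{CN}{\sqrt{\epsilon(b-x)}},\qquad\qquad \phi(x)\ge cL(b-x)\quad\text{for }a\le x\le b-C\epsilon . \]
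Along subsequences, $W(b-\epsilon\xi)/(NL)$ converges locally uniformly in $\C$ to a positive multiple of $1-\xi$.
\end{lemma}

\begin{proof}
We have $-\widehat\rho\asymp L$ on $\Delta$, and $W=D\widehat\rho^{\,2}+\O(NL)$ in a fixed complex neighborhood of $\Delta$. So for a large $C_0$ we have $W\le-cL^2|D|$ on $[a+C_0N/L,\,b-C_0N/L]$.
This interval carries no mass and $|\phi'|\ge cL$ on it. The sign of $\phi'$ is negative, since $\phi'=\widehat\rho+\O(N)$ at the midpoint.
As $|\phi'|\le CL|D|^{-1/2}$ on $\Delta$, we also get $\phi\ge cL$ on $[a,a+C_0N/L]$. By Lemma \ref{lem:supp} the support is $[b-\epsilon,b]$ with $\epsilon\le C_0N/L$.
On the support $W\le CNL$, so $N\le C\sqrt{NL\epsilon}$, and the estimates follow. In the variable $\xi$, the term $D\widehat\rho^{\,2}/(NL)$ tends to a negative multiple of $\xi$ and the remainder
to a constant, and the sum vanishes at $\xi=1$.
\end{proof}

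We call a sequence of multi-indices with $|\vec n|\to\infty$ a \emph{ray sequence} if each $N_k$ is constant or tends to infinity, each $N_k/N_{k-1}$ converges, and each $\nu_k/N_k$ converges weakly.
Every sequence with $|\vec n|\to\infty$ has such a subsequence, and a sequence with a non-marginal limit direction is a ray sequence. Let $E_k$ be the support of $\lim\nu_k/N_k$. Level $k$ is
\begin{itemize}
\item \emph{collapsing} if $k\ge2$ and $N_k/N_{k-1}\to0$; then $E_k=\{e_k\}$, where $e_k$ is the endpoint of $\Delta_k$ nearest to $\Delta_{k-1}$;
\item \emph{regular} if it is not collapsing and $N_k\to\infty$;
\item \emph{frozen} otherwise, that is, if $N_{k-1}$ and $N_k$ are both constant.
\end{itemize}
In a non-marginal direction all levels are regular. We will use the following conditions.
\begin{itemize}
\item[(S)] On every level that is not frozen, the functions
\[ \mathbf 1_{E_{\vec n,k}}(x)\,\frac{\log^-\sigma_k'(x)}{\sqrt{\dist(x,\partial E_{\vec n,k})}} \]
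are uniformly integrable with respect to $dx$. Here $\partial E$ is the set of endpoints of $E$.
\item[(B)] On every regular level the lengths of the components of $E_{\vec n,k}$ are bounded away from zero, and $\sigma_k$ has no mass at the zeros of $\lim\phi_k/N_k$ in $\Delta_k\setminus E_k$.
\end{itemize}
If $E_{\vec n,k}$ does not depend on $\vec n$, as on level $1$ or along a rational ray, then (S) is Szeg\H{o}'s condition on $E_k$. By H\"older's inequality (S) always holds on level $k$ if
$\log\sigma_k'\in L^p(\Delta_k)$ with $p>2$. For the same reason the term $\psi_k$ in Lemma \ref{lem:inherit} does not affect (S).

Condition (B) excludes the birth of a new interval. Call level $k$ \emph{two-sided} if $1<k<r$ and $\Delta_{k-1},\Delta_{k+1}$ lie on different sides of $\Delta_k$.
On all other levels (B) is automatic, by the bound for $\nu'$ and Lemma \ref{lem:supp}, which also applies to the limit measures.
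Along a rational ray (B) holds if the endpoints of the two-sided $\Delta_k$ carry no mass. It also holds in almost every direction.

\begin{lemma}\label{lem:generic}
Call a real vector $\vec n$ exceptional if $\phi_k(e)=W_k(e)=0$ at an endpoint $e$ of a two-sided $\Delta_k$. The exceptional vectors form a relatively closed cone that meets each line
parallel to the first axis in at most $2r$ points, and so has measure zero. Condition \textup{(B)} holds for every sequence whose limit direction is non-marginal and not exceptional.
\end{lemma}

\begin{proof}
Closedness follows from continuity. If the limit direction is not exceptional, then at each endpoint $e$ the limit satisfies $\phi_k(e)>0$ or $W_k(e)>0$.
So a fixed neighborhood of $e$ in $\Delta_k$ is eventually disjoint from $E_{\vec n,k}$ or contained in it, and Lemma \ref{lem:supp} gives (B).

Now compare the minimizers $\nu_k,\tilde\nu_k$ for two vectors that differ only in that $\tilde n_1>n_1$. We may assume that $\Delta_2$ lies to the left of $\Delta_1$. Put $F_k(x)=(\tilde\nu_k-\nu_k)((-\infty,x])$.
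We claim that $v_k:=(-1)^{k-1}F_k\ge0$. Write $F_k=\beta_k-\alpha_k$ with $\beta_k=(-1)^{k-1}v_k^+$ and $\alpha_k=(-1)^{k-1}v_k^-$; each $\alpha_k$ vanishes outside $\Delta_k$.
The measures $\tilde\nu_k+d\alpha_k$ and $\nu_k-d\alpha_k$ are positive, because their distribution functions are the maximum and the minimum, in some order, of those of $\nu_k$ and $\tilde\nu_k$.
So \eqref{var} gives $\int(\tilde\phi_k-\phi_k)\,d\alpha_k\ge0$, and summation gives $J(d\vec\alpha,d\vec\alpha)\le J(d\vec\beta,d\vec\alpha)$.
For $|j-k|\le1$ we have $\beta_j\alpha_k=0$, so the Douglas formula for the mutual energy yields
\[ \int U^{d\beta_j}d\alpha_k=\frac12\iint\frac{(\beta_j(x)-\beta_j(t))(\alpha_k(x)-\alpha_k(t))}{(x-t)^2}\,dx\,dt=-\iint\frac{\beta_j(t)\alpha_k(x)}{(x-t)^2}\,dx\,dt . \]
Hence every term of $J(d\vec\beta,d\vec\alpha)$ is $\le0$, and $\vec\alpha=0$, as claimed.

For $k\ge2$, the difference of the Cauchy transforms of $\tilde\rho_k$ and $\rho_k$ near $\Delta_k$ is $-\int(F_{k-1}+F_{k+1})(t)(x-t)^{-2}\,dt$.
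It has the strict sign $(-1)^{k-1}$ if $F_{k-1}\not\equiv0$. In that case also $F_k\not\equiv0$, since otherwise $\tilde\phi_k-\phi_k$ would be strictly monotone and yet vanish on $\supp\nu_k$.
As $F_1\not\equiv0$, the sign is strict for all $k\ge2$.

Suppose that both vectors are exceptional at the right endpoint $b$ of the same $\Delta_k$; the left endpoint is symmetric. Label the two solutions on this level by $1$ and $2$, so that $\nu^{(2)}$ has the
smaller distribution function, and let $s=\max\supp\nu^{(2)}\ge\max\supp\nu^{(1)}$. We have shown that $\widehat\rho^{(2)}<\widehat\rho^{(1)}$ near $\Delta_k$, and $\widehat\nu^{(2)}\ge\widehat\nu^{(1)}$ to the right of $s$. Hence
\begin{equation}\label{tilt}
 (\phi^{(2)}-\phi^{(1)})'\le-c<0\qquad\text{on }(s,b+c).
\end{equation}
If $s<b$, then $(\phi^{(2)}-\phi^{(1)})(s)\le0$ gives $\phi^{(2)}(b)<\phi^{(1)}(b)$, which is false. Let $s=b$. If $b\in\supp\nu$ and $W(b)=0$, then $W\ge0$ on both sides of $b$, so $W/D\to0$ and $\phi'(b+)=0$.
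If $b\notin\supp\nu$ and $\phi(b)=0$, then $\phi'(b)\le0$. Thus $(\phi^{(2)}-\phi^{(1)})'(b+)\ge0$, contrary to \eqref{tilt}. So each endpoint accounts for at most one point of the line.
\end{proof}

\section{The Szeg\H{o} functions}\label{sec4}

We begin with one level, following Widom \cite{Widom}. Let $E$ consist of two intervals, and let $\theta\in\R/\mathbb Z$. The class $\mathcal F(E,\theta)$ consists of the functions $f$ that
\begin{itemize}
\item are analytic off $\co E$, with $f(\bar z)=\overline{f(z)}$ and $z^\iota f(z)\to1$ as $z\to\infty$;
\item continue analytically across the gap from both sides, with $f_+=e^{-2\pi i\theta}f_-$ there;
\item belong to the Smirnov class, i.e., $\log^+|f|\le\Po_E[v]$ for some $v\in L^1(\omega_E)$.
\end{itemize}
A \emph{divisor} is a pair $(y,j)$ with $y$ in the closed gap and $j\in\{0,1\}$. We identify $(y,0)$ and $(y,1)$ when $y$ is an end of the gap, so that the divisors form a circle.
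Let $R(z)=\prod_{e\in\partial E}(z-e)$, and let $w\in L^1(E)$ be a weight with $\log w\in L^1(\omega_E)$. Put $h(z)=(z-y)/\sqrt{R(z)}\sim1/z$, and define $f$ and $K>0$ by
\begin{equation}\label{model}
 \log|f|=\frac12\Po_E\Bigl[\log\frac{K|h_+|}{2\pi w}\Bigr]-jG_E(\cdot,y)-\iota G_E(\cdot,\infty),\qquad \lim_{z\to\infty}z^\iota f(z)=1 .
\end{equation}
Then $f\in\mathcal F(E,\theta)$ for a $\theta$ that depends continuously on the divisor, and we say that $(f,h,K)$ \emph{solves the scalar problem} for $(E,\theta,w)$.
If $E$ is one interval, we omit $\theta$ and the divisor and take $h=1/\sqrt R$. Then \eqref{model} is the classical Szeg\H{o} formula, and
\begin{equation}\label{K}
 K=2\pi\bigl(|E|/4\bigr)^{1-2\iota}\exp\int\log w\,d\omega_E .
\end{equation}
In both cases $h$ is the Cauchy transform of the probability measure $d\varpi=|h_+|\,dx/\pi$ on $E$, and $2|f_+|^2w\,dx=K\,d\varpi$.
Let $\varphi\in\mathcal F(E,\theta)$ with $\varphi_+\in L^2(w)$. The function $\varphi h/f$ is single-valued and of Smirnov class off $E$, and it has integrable boundary values.
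Cauchy's theorem gives $\int\re(\varphi_+/f_+)\,d\varpi=1$, and so we have the extremal property
\begin{equation}\label{extremal}
 2\int_E|\varphi_+|^2w\,dx=K+K\int|\varphi_+/f_+-1|^2\,d\varpi .
\end{equation}

Now take a ray sequence that satisfies (S) and (B). By Fatou's lemma, $\log\sigma_k'\in L^1(\omega_{E_k})$ on regular levels. Put $f_0=f_{r+1}=h_0=h_{r+1}=1$, and
\[ f_k(z)=(z-e_k)^{-\iota},\qquad h_k(z)=(z-e_k)^{-1}\qquad\text{on collapsing levels}. \]
The neighbors of a regular level are not frozen. Let $\vec\theta$ have a component $\theta_k\in\R/\mathbb Z$ for each $E_k$ that has a gap.

\begin{lemma}\label{lem:model}
There is exactly one family $(f_k,h_k,K_k)$, indexed by the regular levels, that solves the scalar problems for $(E_k,\theta_k,w_k)$ with
\begin{equation}\label{wk}
 w_k=\frac{|h_{k^*}|}{|f_{k-1}f_{k+1}|}\,\sigma_k' .
\end{equation}
It depends continuously on $\vec\theta$. Likewise, every scalar problem has exactly one solution.
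\end{lemma}

\begin{proof}
Fix a compact complex neighborhood $\mathcal U_k$ of $\Delta_{k-1}\cup\Delta_{k+1}$ that does not meet $\Delta_k$. By Harnack's inequality there is a $\gamma<1$ with
\begin{equation}\label{osc}
 \osc_{\mathcal U_k}\Po_{E_k}[v]\le\gamma\,\osc_{E_k}v .
\end{equation}
The system splits into blocks of consecutive regular levels. We consider one block and number its levels $1,\ldots,l$; a scalar problem is the case $l=1$.
Reversing the numbering if necessary, we may assume $k^*=k-1$.

First prescribe the divisors instead of $\vec\theta$. By \eqref{model}, the functions $u_k=\log|f_{k-1}f_{k+1}|\in C(\Delta_k)$, taken modulo constants, must form a fixed point of an affine map with linear part
$\frac12\Po_{E_{k-1}}[u_{k-1}]+\frac12\Po_{E_{k+1}}[u_{k+1}]$, where terms from outside the block are omitted. By \eqref{osc} this map is a contraction.
So there is a unique solution, continuous in the divisors. This defines a continuous map from the torus of divisors to the torus of the $\vec\theta$, which has the same dimension.
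If the map is injective, then it is a homeomorphism by invariance of domain, and we are done.

Take two solutions with the same $\vec\theta$, and put $\chi_k=\tilde f_k/f_k$ and $\psi_k=\tilde h_k/h_k$, with the value $1$ for $k=0,l+1$. These functions are single-valued, and
$\chi_{k,+}\chi_{k,-}\psi_{k-1}$ is a positive constant times $\chi_{k-1}\chi_{k+1}\psi_k$ on $E_k$. Let $\mathfrak R$ be the Riemann surface with sheets $0,\ldots,l$, in which sheets $k-1$ and $k$ are glued crosswise along $E_k$.
Suitable positive multiples of $\chi_{k+1}\psi_k/\chi_k$ on sheet $k$ then match across the cuts. By \eqref{model}, $|\chi_k|\asymp|z-e|^{\alpha}$ with $\alpha\in\{0,\pm\frac12\}$ at each endpoint $e$ of $E_k$.
So we obtain a meromorphic function $X$ on $\mathfrak R$.

The gap of $E_k$ lifts to a closed curve on sheets $k-1$ and $k$, on which $X$ is real. Identify $(y,j)$ with the point over $y$ on sheet $k-j$.
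If the two divisors on this curve differ, then $X$ has one simple zero and one simple pole on it, and $X$ has no other zeros or poles.
If this happens on $d\ge1$ curves, then $X$ has degree $d$ and takes every real value on each of them. But $X$ is also real at infinity on sheet $0$, so this value is taken $d+1$ times, which is impossible.
Hence the divisors coincide.
\end{proof}

When no level is two-sided there are no gaps and no $\vec\theta$, and the $f_k$ are obtained by iterating Szeg\H{o}'s formula.

\section{Discretizing the equilibrium measure}\label{sec5}

In this section and the next, $\nu_n$ are measures on $[a,b]$ with integer masses $N=N(n)\to\infty$ and densities
\begin{equation}\label{setting}
 \nu_n'=N\sqrt{V_n^+/|D|} .
\end{equation}
The functions $V_n$ are analytic in a fixed complex neighborhood of $[a,b]$, real on $\R$, and converge uniformly to $V\not\equiv0$.
We assume that $E_n=\supp\nu_n$ has at most two components, with lengths bounded away from zero. Then $E_n$ converges in the Hausdorff metric to the closure $E$ of
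$E^\circ=\{x\in(a,b):V(x)>0\}$. A gap is allowed to close. If $E$ has a gap, we assume that the mass $\theta_n$ of $\nu_n$ on the right component converges to $\theta$ modulo $1$.
We pass to subsequences whenever convenient, which is harmless for the limit statements that we are after.

Let $Z_n$ consist of the endpoints of $E_n$ and, for each zero of $V_n$ in a fixed smaller neighborhood of $[a,b]$, a nearest point of $E_n$. By Hurwitz's theorem we may assume that
$q_n(z)=\prod_{e\in Z_n}(z-e)$ has fixed degree and converges to a polynomial $q$. The zero set $Z$ of $q$ lies in $E$, and $E\setminus Z\subset E^\circ$. Factoring out the zeros of $V_n$ gives
\begin{equation}\label{logder}
 |(\log\nu_n')'(x)|\le C/\dist(x,Z_n),\qquad x\in E_n\setminus Z_n .
\end{equation}
Fix a divisor $(y,j)$, with $j=0$ if $E$ has no gap. Call a signed measure $\eta$ \emph{admissible} if it has a smooth density with compact support in $E\setminus Z$, total mass $-\iota-j-2\deg q$,
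and, if there is a gap, mass $-\theta$ modulo $1$ on the right component. Then
\[ f_\eta(z)=(z-y)^jq(z)^2\exp\int\log(z-t)\,d\eta(t) \]
belongs to $\mathcal F(E,\theta)$.

\begin{lemma}\label{lem:trial}
For each admissible $\eta$ there are monic polynomials $T_n$ of degree $N-\iota$ such that the functions $t_n=|T_n|e^{U^{\nu_n}}$ are uniformly bounded on $\R$ and
\[ \limsup_{n\to\infty}\int t_n^2\,d\mu\le\int|f_\eta|^2\,(2w\,dx+4\,d\mu_s) \]
for every finite positive measure $d\mu=w\,dx+d\mu_s$ on $E$.
\end{lemma}

\begin{proof}
Choose $\eta_n\to\eta$ in $C^1$, supported in a fixed compact subset of $E\setminus Z$, with the same total mass as $\eta$ and with mass $-\theta_n$ modulo $1$ on the right component.
For large $n$ the measure $\lambda_n=\nu_n+\eta_n$ is positive and satisfies \eqref{logder}. Let $\Lambda_n$ be its distribution function, and let $\Pi_n$ be the monic polynomial
with $\lfloor\Lambda_n(x)+\frac12\rfloor$ zeros in $(-\infty,x]$ for every $x$. With the sawtooth function $S(s)=\lfloor s+\frac12\rfloor-s$, integration by parts gives
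\begin{equation}\label{saw}
 \log|\Pi_n(x)|+U^{\lambda_n}(x)=\text{p.v.}\int_a^b\frac{S(\Lambda_n(t))}{x-t}\,dt,\qquad x\in\R\setminus Z_n,\quad \Pi_n(x)\ne0 .
\end{equation}
Let $d=\dist(x,Z_n)$ and $0<\delta\le d/2$. Since $|S|\le\frac12$, the part $|t-x|>\delta$ contributes at most $\log^+(1/\delta)+C$.
If $x\notin E_n$, the part $|t-x|<\delta$ contributes $0$. If $x\in E_n$, we substitute $s=\Lambda_n(t)-\Lambda_n(x)$, for which
\[ \frac{dt}{t-x}=\frac{ds}s-\Bigl(\log\frac s{t-x}\Bigr)'\,dt . \]
The quotient $s/(t-x)$ is an average of $\lambda_n'$, so its logarithmic derivative is $\O(1/d)$ by \eqref{logder}. With $A=\lambda_n([x-\delta,x])$, the part $|t-x|<\delta$ therefore equals
\[ \int_0^A\frac{S(\Lambda_n(x)-s)-S(\Lambda_n(x)+s)}{s}\,ds+\O(\delta/d). \]
The integrand is at most $2$ and $S$ has mean zero, so this integral is bounded above by an absolute constant. By the Fourier series of $S$, it equals $\log|2\cos\pi\Lambda_n(x)|+\O(1/A)$ for large $A$.

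Taking $\delta=d/2$ we get $|\Pi_n|e^{U^{\lambda_n}}\le C(1+1/d)$ on $\R$. Put $T_n=(x-y)^jq_n^2\Pi_n$. The factor $|x-y|^jq_n^2e^{-U^{\eta_n}}$ is $\O(\min(1,d^2))$.
Hence $t_n$ is uniformly bounded, and it tends to zero on $Z$.

On compact subsets of $E\setminus Z$, $\Lambda_n'/N$ converges in $C^1$ to a positive function. So there $S(\Lambda_n)\to0$ and $\cos^2\pi\Lambda_n\to\frac12$ in the weak$^*$ sense.
At a point outside $E$, $\Lambda_n$ is eventually an integer. Thus for fixed $x\in E\setminus Z$ and fixed $\delta$, the part $|t-x|>\delta$ of \eqref{saw} tends to zero, while $A\to\infty$.
Letting $\delta\to0$ afterwards, we find $t_n(x)-2|f_\eta(x)\cos\pi\Lambda_n(x)|\to0$. Dominated convergence finishes the proof.
\end{proof}

\section{Orthogonal polynomials with varying weights}\label{sec6}

We keep the setting of Section \ref{sec5}, and put $g_n(z)=\int\log(z-t)\,d\nu_n(t)$ and $\Theta_n(x)=\nu_n((x,\infty))$.

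\begin{proposition}\label{prop:regular}
Let $\mu_n$ be finite positive measures with compact support in $\R$, and let $d\mu=w\,dx+d\mu_s$, with $\mu_s$ singular, be a finite positive measure on $E$. Assume that
\begin{itemize}
\item[\rm(a)] the mass of $(\mu_n-\mu)^+$ tends to zero;
\item[\rm(b)] $\mu_n'=(1+o(1))w$ uniformly on compact subsets of $E^\circ$;
\item[\rm(c)] the functions $\mathbf 1_{E_n}\dist(\cdot,\partial E_n)^{-1/2}\log^-\mu_n'$ are uniformly integrable.
\end{itemize}
Let $P_n$ be the monic orthogonal polynomial of degree $N-\iota$ for $e^{2U^{\nu_n}}\mu_n$, put $p_n=P_ne^{U^{\nu_n}}$, and let $(f,h,K)$ solve the scalar problem for $(E,\theta,w)$.
Then $P_ne^{-g_n}/f\to1$ locally uniformly in $\overline\C\setminus\co E$, $\int p_n^2\,d\mu_n\to K$, and $p_n^2\mu_n\to K\varpi$ weakly. Moreover
$p_n-2\re(e^{i\pi\Theta_n}f_+)\to0$ in $L^2(w)$ on compact subsets of $E^\circ$.
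\end{proposition}

\begin{proof}
By (b), (c) and Fatou's lemma, $\log w\in L^1(\omega_E)$, so $f$ is defined.

\emph{Step 1: the upper bound.} Use the divisor of $f$ in Section \ref{sec5}. The minimal property of $P_n$, (a) and Lemma \ref{lem:trial} give
\[ \limsup_{n\to\infty}\int p_n^2\,d\mu_n\le\inf_\eta\int|f_\eta|^2\,(2w\,dx+4\,d\mu_s). \]
We show that the infimum is at most $K$. Fix an admissible $\eta$. Then $\log|f/f_\eta|=\Po_E[v]$ with $v\in L^1(\omega_E)$.
Truncate $v$ at $\pm M$, redefine it as $-M$ on a null set that carries $\mu_s$, and approximate the result boundedly and $(\omega_E+\mu)$-a.e.\ by polynomials.
Letting $M\to\infty$, we obtain polynomials $v_i\to v$ in $L^1(\omega_E)$ with
\[ \int|f_\eta|^2e^{2v_i}\,(2w\,dx+4\,d\mu_s)\to2\int|f_+|^2w\,dx=K . \]
We can write $\Po_E[v_i]=\Po_E[v_i](\infty)-U^{\zeta_i}$ with a signed measure $\zeta_i$ on $E$ of mass zero. By reflection its density is $\O(\dist(\cdot,\partial E)^{-1/2})$, and so it belongs to $L^{3/2}$.
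The function $f/f_\eta$ is single-valued and equals $1$ at infinity. Therefore $\Po_E[v_i](\infty)\to0$, and the mass of $\zeta_i$ on each component of $E$ tends to an integer.
After a change of size $o(1)$ in $L^{3/2}$, which changes $U^{\zeta_i}$ by $o(1)$ uniformly on $E$, the measure $\eta+\zeta_i$ is admissible. Since
$|f_{\eta+\zeta_i}|=|f_\eta|e^{v_i+o(1)}$ on $E$, we conclude that
\begin{equation}\label{upper}
 \limsup_{n\to\infty}\int p_n^2\,d\mu_n\le K .
\end{equation}

\emph{Step 2: limit functions.} Put $F_n=P_ne^{-g_n}$ and $\omega_n=\omega_{E_n}$. Then $F_{n,+}=e^{-i\pi\Theta_n}p_n$ on $\R$, $|F_n|$ is continuous on $\overline\C$, and $\log|F_n|$ is subharmonic off $E_n$. On $E_n$,
\begin{equation}\label{three}
 2\log^+|F_n|\le\log^+(p_n^2\mu_n'/\omega_n')+\log^+\omega_n'+\log^-\mu_n' .
\end{equation}
On each component, $\omega_n$ is dominated by the arcsine measure of that component, so $\omega_n'\le C\dist(\cdot,\partial E_n)^{-1/2}$.
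Together with \eqref{upper} and (c), this shows that each term in \eqref{three} is uniformly integrable with respect to $\omega_n$. Hence, in
\begin{equation}\label{major}
 \log^+|F_n|\le M+\Po_{E_n}\bigl[(\log|F_n|-M)^+\bigr],\qquad M\ge0,
\end{equation}
the last term is a nonnegative harmonic function whose value at infinity is bounded, and tends to zero uniformly in $n$ as $M\to\infty$.
By the theorems of Harnack and Montel, a subsequence of $F_n$ converges off $E$ to a function $\varphi$. In the limit, \eqref{major} shows that the least harmonic majorant of $\log^+|\varphi|$ has no singular part.
Thus $\varphi\in\mathcal F(E,\theta)$.

\emph{Step 3: boundary values.} Let $I\subset E^\circ$ be a closed interval. Let $O_n$ be the outer function in the upper half plane with $O_n(i)>0$ whose modulus is $1$ on $I$ and $1/\max(1,|F_n|)$ on $\R\setminus I$.
Let $B$ be outer, with $|B|^2=w$ on $I$ and $|B|=1$ elsewhere. By \eqref{major} with $M=0$, the integrals $\int_\R\log^+|F_n|\,(1+x^2)^{-1}dx$ are bounded.
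So a subsequence of $O_n$ converges to a zero-free function $O$, locally uniformly in the union of the upper half plane and the interior of $I$.
The functions $F_nO_nB/(z+i)$ are bounded in $H^2$, by (b) and \eqref{upper}, and hence they converge weakly to $\varphi OB/(z+i)$.
It follows that $F_{n,+}\to\varphi_+$ weakly in $L^2(w)$ on compact subsets of $E^\circ$.

\emph{Step 4: the lower bound.} Let $I$ now be a finite union of closed intervals in $E^\circ$. We expand the square, and use Step 3 and the weak$^*$ convergence $e^{2\pi i\Theta_n}\to0$ on $I$, to get
\begin{equation}\label{bessel}
 \int_I\bigl(p_n-2\re(e^{i\pi\Theta_n}\varphi_+)\bigr)^2w\,dx=\int_Ip_n^2w\,dx-2\int_I|\varphi_+|^2w\,dx+o(1).
\end{equation}
Hence $\liminf\int_Ip_n^2\,d\mu_n\ge2\int_I|\varphi_+|^2w\,dx$. Exhausting $E^\circ$ and comparing with \eqref{upper} and \eqref{extremal}, we find $\varphi=f$ and $\int p_n^2\,d\mu_n\to K$.
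The lower bounds for all $I$, together with the convergence of the total masses, force $p_n^2\mu_n\to K\varpi$ weakly. They also force the right side of \eqref{bessel} to tend to zero.
\end{proof}

\section{Collapsing levels}\label{sec7}

On a collapsing level the limit of the polynomials does not depend on the measure, and (S) is all we need. For the norm we use one more condition.
\begin{itemize}
\item[(R)] The measure $\sigma_k$ is absolutely continuous near $e_k$, and $\sigma_k'(x)$ is a regularly varying function of $|x-e_k|\to0$ with index $\beta>-1$.
\end{itemize}

\begin{proposition}\label{prop:small}
Consider a collapsing level that satisfies \textup{(S)}, and drop its index. Let $u_{\vec n}\to u$ in $C(\Delta)$, let $Q$ be the monic orthogonal polynomial of degree $N-\iota$ for
$\tau=e^{U^\rho-u_{\vec n}}\sigma$, and put $\kappa=\int Q^2d\tau$. If $b$ is the point of collapse, then $(z-b)^\iota Qe^{-g}\to1$ locally uniformly in $\overline\C\setminus\{b\}$, and $Q^2\tau/\kappa\to\delta_b$ weakly.
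If moreover $N\to\infty$ and \textup{(R)} holds, then $e^\ell\kappa$ is asymptotic to the number \eqref{K} for $E=\supp\nu$ and $w=e^{-u}\sigma'$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem:small}, with $E=[b-\epsilon,b]$. Put $F=Qe^{-g}$ and $K^*=e^\ell\kappa=\int|F|^2e^{-\phi-u_{\vec n}}d\sigma$. First we note that $K^*\le\epsilon^{-C}$.
If $N$ is constant, use the trial polynomial $(x-b)^{N-\iota}$ and $U^\nu\le C\log(1/\epsilon)$. If $N\to\infty$, then in the variable $\xi=(b-x)/\epsilon$ the measures $\nu$ have the form \eqref{setting} on $[0,1]$.
So Lemma \ref{lem:trial} provides monic polynomials $T$ with $|T|e^{U^\nu}\le C\epsilon^{-\iota}$ on $\R$.

Since $\omega_E'\le C(\epsilon\dist(\cdot,\partial E))^{-1/2}$, condition (S) gives
\[ A:=\log\frac1\epsilon+\int\log^-\sigma'\,d\omega_E=o(\epsilon^{-1/2}). \]
The splitting \eqref{three} and Jensen's inequality yield $\int\log^+|F|\,d\omega_E\le CA$. Hence $|F(z)|\le e^{CA}$ for $|z-b|\ge2\epsilon$, by Harnack's inequality.
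Jensen's inequality and $\int\log|F|\,d\omega_E\ge-\iota\log(\epsilon/4)\ge0$ also give $K^*\ge e^{-CA}$.

Let $\delta=C_1(\epsilon+A/L)$ with $C_1$ large. As $\epsilon L\ge c$, we have
\[ A\delta=o(\epsilon^{1/2})+o\bigl(1/(\epsilon L)\bigr)\to0 . \]
By Lemma \ref{lem:small}, the probability measure $Q^2\tau/\kappa$ gives mass at most $e^{CA-cL\delta}=o(1)$ to $[a,b-\delta]$, so it tends to $\delta_b$.
Suppose that $Q$ has a zero $x_0<b-\delta$. By orthogonality, $\kappa^{-1}\int Q^2(x-x_0)^{-1}d\tau=0$. The part $x>x_0$ of this integral is at least $(1-o(1))/(b-a)$.
For $x<x_0$, Cauchy's estimate gives $|F(x)|^2/|x-x_0|\le e^{CA}/\epsilon$, so that part is $o(1)$. This is a contradiction.

Thus $\log\bigl((z-b)^\iota F(z)\bigr)$ is analytic for $|z-b|>\delta$. It vanishes at infinity, and its real part is at most $CA$ for $|z-b|\ge2\delta$.
By the Borel-Carath\'eodory inequality it is $\O(A\delta)=o(1)$ on compact subsets of $\overline\C\setminus\{b\}$.

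For the last assertion, let $\mu_n$ be the measure $e^{u(b)-u_{\vec n}-\phi}\sigma/(\epsilon\sigma'(b-\epsilon))$, written in the variable $\xi$.
By Lemma \ref{lem:small} and \eqref{dens}, $\phi\to\infty$ for each fixed $\xi>1$, and $\phi\ge cN\xi$ for $\xi\ge C$.
The part of $\mu_n$ that comes from outside a fixed neighborhood of $b$ has mass at most $e^{-cL}\epsilon^{-C}=o(1)$.
So by Potter's bounds and the uniform convergence theorem \cite[\S1.5]{BGT}, conditions (a)--(c) hold with $d\mu=\xi^\beta d\xi$ on $[0,1]$. They also give
$\int\log\sigma'\,d\omega_E=\log\sigma'(b-\epsilon)-\beta\log4+o(1)$. Now apply Proposition \ref{prop:regular} and undo the scaling.
\end{proof}

\section{The fixed point argument}\label{sec8}

If $E_k$ has a gap, let $\theta_{\vec n,k}$ be the mass of $\nu_k$ on the right component of $E_{\vec n,k}$, modulo $1$. From now on $f_k,h_k,K_k$ are those of Section \ref{sec4} for $\vec\theta=\vec\theta_{\vec n}$.
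On a collapsing level with $N_k\to\infty$ we define $K_k$ by \eqref{K}, with $E=E_{\vec n,k}$ and with the weight \eqref{wk}.

\begin{proposition}\label{prop:main}
Along a ray sequence that satisfies \textup{(S)} and \textup{(B)}, the system \eqref{chain} has a solution for large $|\vec n|$ such that, on every level that is not frozen,
\begin{equation}\label{main}
 Q_k=e^{g_k}f_k\,(1+o(1)),\qquad H_k=h_k\,(1+o(1)),\qquad \kappa_k=e^{-\ell_k}K_k\,(1+o(1)).
\end{equation}
The first formula holds locally uniformly off $\co E_k$ and the second off $\Delta_k$. On a collapsing level the third formula is asserted only if $N_k\to\infty$ and \textup{(R)} holds.
\end{proposition}

\begin{proof}
For $\vec u\in\prod_kC(\Delta_k)$, let $Q_k[\vec u]$ be the monic orthogonal polynomial of degree $N_k-\iota$ for $e^{U^{\rho_k}-u_k}\sigma_k$. Define $H_k[\vec u]$ from this measure as in \eqref{chain},
and put $F_k[\vec u]=Q_k[\vec u]e^{-g_k}$ and $F_0=F_{r+1}=1$. Define a continuous map $\mathcal T_{\vec n}$ by
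\[ (\mathcal T_{\vec n}\vec u)_k=\log\left|\frac{F_{k-1}[\vec u]\,F_{k+1}[\vec u]}{H_{k^*}[\vec u]}\right|+\text{const}\qquad\text{on }\Delta_k, \]
where the constant makes the function vanish at the left endpoint of $\Delta_k$. Since $|F_k|=|Q_k|e^{U^{\nu_k}}$, a fixed point gives a solution of \eqref{chain}.

Suppose that $\vec u_{\vec n}\to\vec u$ and $\vec\theta_{\vec n}\to\vec\theta$ along a subsequence. On a regular level we have $U^{\rho_k}=2U^{\nu_k}-\ell_k-\phi_k$, and Proposition \ref{prop:regular} applies with
\[ \mu_n=e^{-\phi_k-u_{\vec n,k}}\sigma_k,\qquad \mu=e^{-u_k}\sigma_k|_{E_k}. \]
Indeed, \eqref{dens} and (B) put us in the setting of Section \ref{sec5}. Condition (a) holds because $e^{-\phi_k}\le1$ tends to zero $\sigma_k$-a.e.\ off $E_k$, (b) is clear, and (c) follows from (S).
So $F_k[\vec u_{\vec n}]$ converges to the solution of the scalar problem with weight $e^{-u_k}\sigma_k'$. By \eqref{model} and \eqref{osc},
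\begin{equation}\label{apriori}
 \limsup\ \osc_{\mathcal U_k}\log|F_k[\vec u_{\vec n}]|\le\frac\gamma2\,\osc_{\Delta_k}u_k+C_0,
\end{equation}
where $C_0$ depends neither on $\vec u$ nor on the divisor. On a collapsing level \eqref{apriori} holds by Proposition \ref{prop:small}, and on a frozen level it holds because $N_k$ is constant.
We may also assume that $\osc_{\mathcal U_k}\log|H_k[\vec u]|\le C_0$, since $H_k[\vec u]$ is the Cauchy transform of a probability measure on $\Delta_k$.

Choose $M>3C_0/(1-\gamma)$. Let $\mathcal K$ be the set of all $\vec u$ for which each $u_k$ vanishes at the left endpoint of $\Delta_k$, has oscillation at most $M$, and has Lipschitz constant at most $M'$.
This set is convex and compact. By compactness and \eqref{apriori},
\[ \osc_{\mathcal U_k}\log|F_k[\vec u]|\le\gamma M/2+C_0+o(1) \]
uniformly for $\vec u\in\mathcal K$. So for large $|\vec n|$ the components of $\mathcal T_{\vec n}\vec u$ have oscillation at most $M$, even in a fixed complex neighborhood of $\Delta_k$ where they are harmonic.
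Their Lipschitz constants are then at most $CM$, with $C$ independent of $M'$. Taking $M'=CM$, we get $\mathcal T_{\vec n}\mathcal K\subset\mathcal K$, and Schauder's theorem provides fixed points $\vec u_{\vec n}\in\mathcal K$.

Take any subsequence along which these fixed points and $\vec\theta_{\vec n}$ converge. By Propositions \ref{prop:regular} and \ref{prop:small}, the $F_k$ and $H_k$ converge on all levels that are not frozen.
Hence the constants in the definition of $\mathcal T_{\vec n}$ converge on all levels with $N_k\to\infty$. On the regular levels the limits of $(F_k,H_k,e^{\ell_k}\kappa_k)$ therefore solve the scalar problems
with the weights \eqref{wk}. The uniqueness and continuity in Lemma \ref{lem:model}, together with Proposition \ref{prop:small}, now give \eqref{main}.
\end{proof}

\section{Asymptotics for the type I multiple orthogonal polynomials}\label{sec9}

We can now state the main result. With $\Delta_{r+1}=\emptyset$, put
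\[ \Xi_k(z)=\frac{\varsigma_1\cdots\varsigma_k}{K_1\cdots K_k}\,e^{\ell_1+\cdots+\ell_k-g_{k+1}(z)}\,\frac{h_{k+1}(z)}{f_{k+1}(z)},\qquad z\notin\Delta_{k+1}, \]
where the Szeg\H{o} functions are taken with $\iota=1$ and $k^*=k+1$.

\begin{theorem}\label{thm1}
Consider a Nikishin system of order $r$ and a ray sequence that satisfies \textup{(S)} and \textup{(B)}. Let $k$ be a level with $N_k\to\infty$, and assume \textup{(R)} on the collapsing levels among $2,\ldots,k$, if there are any.
Then
\[ \A_{\vec n,k}(z)=\Xi_k(z)\,e^{g_k(z)}f_k(z)\,(1+o(1)), \]
uniformly on compact subsets of $\C\setminus(\co E_k\cup\Delta_{k+1})$. Without \textup{(R)} the formula holds up to a factor that does not depend on $z$.
\end{theorem}

\begin{proof}
None of the levels up to $k+1$ is frozen. Insert \eqref{main} into the formula $\A_{\vec n,k}=c_kQ_kH_{k+1}/Q_{k+1}$ of Lemma \ref{lem:chain}. Condition (R) is only used for the constant $c_k$.
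\end{proof}

Condition (R) is never needed for the linear form, nor in a non-marginal direction. The polynomials $A_{\vec n,j}$ are obtained by solving \eqref{forms}.
For $r=2$ condition (B) is automatic, and with $\vec n=(n,m)$ and the notation $A_{n,m},B_{n,m}$ of \cite{LVA} we find
\begin{align*}
 A_{n,m}+\widehat\sigma_2B_{n,m}&=\frac{\varsigma_1}{K_1}\,e^{\ell_1+g_1-g_2}\,\frac{f_1h_2}{f_2}\,(1+o(1)),\\
 B_{n,m}&=\frac{\varsigma_1\varsigma_2}{K_1K_2}\,e^{\ell_1+\ell_2+g_2}\,f_2\,(1+o(1)).
\end{align*}
This extends \cite[Theorem 1]{LVA}. The weights of that paper satisfy (S) and (R) for every sequence, so for them the first formula holds as $n\to\infty$ and the second as $m\to\infty$,
along all ray sequences with $m\le n$. The case $m>n$ is reduced to this one by \eqref{reorder}, with $\tilde\sigma_2'=\sigma_2'/|\widehat\sigma_{2,+}|^2$. For these weights (R) is preserved as well:
if $\beta$ is the exponent at $e_2$, then $|\widehat\sigma_{2,+}(x)|$ is asymptotic to a multiple of $|x-e_2|^\beta$, $|\log|x-e_2||$ or $1$ for $\beta<0$, $\beta=0$ or $\beta>0$.

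On the supports the forms oscillate. Let $\Theta_k(x)=\nu_k((x,\infty))$, and let $E_k^\circ$ be the set of interior points of $\Delta_k$ where the limit density is positive. It differs from $E_k$ by finitely many points.

\begin{theorem}\label{thm2}
Under the conditions of Theorem \ref{thm1}, suppose that level $k$ is regular and that $\vec\theta_{\vec n}$ converges, and take the Szeg\H{o} functions for its limit. Then
\[ e^{U^{\nu_k}}\A_{\vec n,k}/\Xi_k-2\re\bigl(e^{i\pi\Theta_k}f_{k,+}\bigr)\to0 \]
in $L^2(\sigma_k'\,dx)$ on compact subsets of $E_k^\circ$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:chain} and \eqref{main}, $\A_{\vec n,k}/\Xi_k=Q_k(1+o(1))$ uniformly on $\Delta_k$. Apply the last assertion of Proposition \ref{prop:regular} to the fixed points of Section \ref{sec8}.
\end{proof}

\section{Asymptotics for the type II multiple orthogonal polynomial}\label{sec10}

Here the Szeg\H{o} functions are taken with $\iota=0$ and $k^*=k-1$.

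\begin{theorem}\label{thm3}
For a Nikishin system of order $r$ and a ray sequence that satisfies \textup{(S)} and \textup{(B)},
\[ P_{\vec n}(z)=e^{g_1(z)}f_1(z)\,(1+o(1)), \]
uniformly on compact subsets of $\overline\C\setminus\Delta_1$. If $\vec\theta_{\vec n}$ converges and $f_1$ is taken for its limit, then
$e^{U^{\nu_1}}P_{\vec n}-2\re(e^{i\pi\Theta_1}f_{1,+})\to0$ in $L^2(\sigma_1'\,dx)$ on compact subsets of $E_1^\circ$.
\end{theorem}

\begin{proof}
Level $1$ is regular, and $P_{\vec n}=Q_1$ by Lemma \ref{lem:chain}. Use Propositions \ref{prop:main} and \ref{prop:regular}.
\end{proof}

When no level is two-sided, no condition on the sequence of multi-indices remains.

\begin{theorem}\label{thm4}
Suppose that no $\Delta_k$ lies between $\Delta_{k-1}$ and $\Delta_{k+1}$, which always holds for $r=2$. Let $\log\sigma_1'\in L^1(\omega_{\Delta_1})$, and let $\log\sigma_k'\in L^p(\Delta_k)$ for $k\ge2$ and some $p>2$.
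Then there are zero-free analytic functions $S_{\vec q}$ and $S^*_{\vec q}$, continuous in $\vec q$ on the closed simplex $q_1\ge\cdots\ge q_r\ge0$, $\sum_j q_j=1$, such that
\[ P_{\vec n}=e^{g_1}\,S_{\vec n/|\vec n|}\,(1+o(1)),\qquad \A_{\vec n,1}=\varsigma_1e^{\ell_1+g_1-g_2}\,S^*_{\vec n/|\vec n|}\,(1+o(1)) \]
as $|\vec n|\to\infty$, uniformly over all ordered multi-indices. The formulas hold locally uniformly off $\Delta_1$ and off $\Delta_1\cup\Delta_2$, respectively.
For the other multi-indices they hold for the finitely many reordered systems of \eqref{reorder}.
\end{theorem}

\begin{proof}
By Section \ref{sec3}, every ray sequence satisfies (S) and (B). Let $\vec n/|\vec n|\to\vec q$, where $\vec q$ has exactly $l$ positive components, and take any ray subsequence, with zero components removed.
The levels $1,\ldots,l$ are regular, and $E_1,\ldots,E_l$ are the intervals that belong to the equilibrium problem for $(q_1,\ldots,q_l)$. Level $l+1$ is absent or collapsing.
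It enters $w_l$ only through $f_{l+1}=1$ for type II, and only through $h_{l+1}/f_{l+1}=1$ for type I. Hence $S_{\vec q}=f_1$ (type II) and $S^*_{\vec q}=f_1h_2/(K_1f_2)$ (type I) depend only on $\vec q$.
By Theorems \ref{thm3} and \ref{thm1}, they are the limits of $P_{\vec n}e^{-g_1}$ and $\varsigma_1\A_{\vec n,1}e^{g_2-g_1-\ell_1}$ along every sequence with direction $\vec q$.

Let $\vec q_i\to\vec q$. Choose $\vec n_i$ with $|\vec n_i|>i$ and $\vec n_i/|\vec n_i|-\vec q_i\to0$ such that $P_{\vec n_i}e^{-g_1}-S_{\vec q_i}\to0$ locally uniformly. The sequence $\vec n_i$ has direction $\vec q$, so $S_{\vec q_i}\to S_{\vec q}$.
The same argument applies to $S^*$. Uniformity now follows from the compactness of the simplex. By Lemma \ref{lem:inherit} the reordered systems satisfy the same hypotheses.
\end{proof}

\section{Concluding remarks}\label{sec11}

We have obtained strong asymptotics for Nikishin systems under a Szeg\H{o} condition, with (B) as the only restriction on the geometry. One would like to remove (B), but the formulas \eqref{main} are false without it.

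To see this, take $\Delta_1=[-3,-2]$, $\Delta_2=[-1,0]$, $\Delta_3=[\epsilon,1]$ and $\vec n=(t,1,1)$ with real $t\ge1$. For $t=1$ we have $\supp\nu_2=\Delta_2$ by Lemma \ref{lem:supp}, and for large $t$ we have $\phi_2(0)>0$ by Lemma \ref{lem:small}.
Let $t_0$ be the largest $t$ with $\phi_2(0)=0$. For $t>t_0$ the support of $\nu_2$ is an interval $[-1,s]$ and $W_2(0)=0$, and by continuity the same is true at $t_0$.

Suppose that $s=0$ at $t_0$. Then $2\nu_2+(t_0-1)\omega_{\Delta_2}$ is the balayage of $\rho_2$ onto $\Delta_2$, that is,
\[ 2\pi\sqrt{|x|(1+x)}\,\nu_2'(x)=\int\frac{\sqrt{y(y+1)}}{|y-x|}\,d\rho_2(y)-(t_0-1). \]
At $x=-\frac12$ the kernel is at most $\sqrt{24/25}$ on $\Delta_1$ and at most $1$ on $\Delta_3$. So $t_0\le C$, with constants that from here on do not depend on $\epsilon$.
Letting $x\to0$ and using $W_2(0)=0$, we get $\int y^{-1/2}d\nu_3(y)\le C$. Since $|\nu_3|=1$ and $|\nu_2|=2$, the formula also shows that $\nu_2([-1,-c])\ge1$.
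But $2\nu_3$ is the balayage of $\nu_2$ onto $\Delta_3$, so $\nu_3'(y)\ge c(y-\epsilon)^{-1/2}$ and $\int y^{-1/2}d\nu_3(y)\ge c\log(1/\epsilon)$. For small $\epsilon$ this is a contradiction, and therefore $s<0$.

By Lemma \ref{lem:supp}, $\phi_2$ is then positive on $(s,0)$ and takes negative values in $(0,\epsilon)$. For a rational $t$ slightly larger than $t_0$ we have $\phi_2(0)>0$, and $\phi_2$ has a first zero $b$ in $(0,\epsilon)$.
Replacing $\Delta_2$ by $[-1,b]$ does not change the equilibrium measures. Let the $\sigma_k$ be Lebesgue measures, with a unit mass at $b$ added to $\sigma_2$, and let $\vec n$ run through the integer vectors proportional to $(t,1,1)$.
Condition (S) holds. If \eqref{main} were true on all levels, then $\phi_2(b)=0$ would imply that the mass of $Q_2^2\tau_2/\kappa_2$ at $b$ has a positive limit.
On the other hand, $H_2\to h_2$ says that these measures converge weakly to a measure on $E_2$, and $b\notin E_2$. So \eqref{main} fails.

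Two cases are not treated here. The first is that of sequences for which a component of the support on a two-sided regular level shrinks to a point. We expect the answer there to depend on the local behavior of the measure at the endpoint.
The second is the constant factor in $\A_{\vec n,k}$ when $N_k$ stays bounded or (R) fails.

\end{document}
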